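# A Shorter Proof that $M_n(A)$ is Spectral Invariant if $A$ is

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schweitzer proved that, for a homomorphism with dense image in a $Q$-algebra, spectral invariance is equivalent to spectral invariance of the $n\times n$ matrices. We prove this in its full generality by induction on $n$, using one row operation. The proof involves no maximal ideals, simple modules, or continuity of inversion.

## Introduction

A dense subalgebra $A$ of a Banach algebra $B$ is called local if it is stable under the holomorphic functional calculus of $B$. Such subalgebras are used to compute the $K$-theory of $B$ (see [2] and the survey [4]), and for this one wants $M_n(A)$ to be local in $M_n(B)$ too. For Fréchet $A$, Schweitzer deduced this from a general theorem on spectral invariance [5, Theorem 2.1]. That theorem asks of $B$ only that multiplication be separately continuous and that the invertible elements form an open set.

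In §1 we fix terminology and show that, for spectral invariant $A$, no proper submodule of $\tilde A^n$ has dense image in $\tilde B^n$. In §2 we apply this to the module spanned by the rows of a matrix, which gives Schweitzer's theorem. These two steps (Theorems 1.3 and 2.1) use nothing but the definitions. We then deduce the result on local subalgebras and compare the proof with earlier ones. An example in §3 shows that the argument of Swan, Gramsch and Bost does not reach this generality.

## §1 Dense Submodules and Spectral Invariance

**Definition 1.1.** We follow the conventions of [5]. Algebras are taken over a unital topological ring $k$, and multiplication in a *topological algebra* is only required to be separately continuous. Let $\varphi\colon A\to B$ be a homomorphism from an algebra to a topological algebra. It need not be injective.

Put $\tilde B=B$ if $B$ is unital, and otherwise let $\tilde B=B\oplus k$ be the unitization, with the product topology. Put $\tilde A=A$ if $A$ has a unit which $\varphi$ sends to the unit of $\tilde B$. Otherwise form $\tilde A$ by adjoining such a unit (inside $\tilde B$, when $A$ is a subalgebra). In every case
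$$\tilde A=A+k1,\qquad \tilde B=B+k1,$$
and $A$ is an ideal of $\tilde A$. The unital extension $\varphi\colon\tilde A\to\tilde B$ has dense image if $\varphi(A)$ is dense in $B$.

We call $B$ a *$Q$-algebra* if the invertible elements of $\tilde B$ form an open set. We call $A$ *spectral invariant* (SI) in $B$ if every $a\in\tilde A$ whose image is invertible in $\tilde B$ is itself invertible in $\tilde A$.

Rows and matrices over $\tilde B$ carry the product topology, and $\varphi$ acts on rows and matrices entry by entry. Since $M_n(A)$ is unital exactly when $A$ is, and likewise for $B$, the unital algebras attached to $M_n(A)\to M_n(B)$ are
$$M_n(A)+kI\subseteq M_n(\tilde A),\qquad M_n(B)+kI\subseteq M_n(\tilde B).$$

Now let $B$ be a complex Banach algebra. A *Fréchet subalgebra* of $B$ is a subalgebra with a Fréchet space topology for which multiplication is jointly continuous and the inclusion into $B$ is continuous. A subalgebra $A$ is *local* in $B$ if $f(a)\in\tilde A$ whenever $a\in\tilde A$ and $f$ is holomorphic near the spectrum of $a$ in $\tilde B$.

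The following standard lemma (compare [5, Lemma 1.2]) is needed only for Corollary 2.2. We recall its usual proof.

**Lemma 1.2.** *A Fréchet subalgebra $A$ of a Banach algebra $B$ is local in $B$ if and only if it is SI in $B$.*

**Proof.** If $A$ is local, take $f(\lambda)=1/\lambda$. Conversely, let $A$ be SI. The invertible group of $\tilde A$ is the preimage of that of $\tilde B$, so it is open. In a unital Fréchet algebra with open invertible group, inversion is continuous [7, Chapter 7, Proposition 2]. Hence the integrand in
$$f(a)=\frac1{2\pi i}\int_\Gamma f(\lambda)(\lambda-a)^{-1}\,d\lambda$$
is a continuous $\tilde A$-valued function on the contour $\Gamma$. The Riemann sums therefore converge in the Fréchet space $\tilde A$, and their limit is $f(a)$ because the inclusion into $\tilde B$ is continuous. **Q.E.D.**

To motivate the next theorem, suppose $A$ is SI in a $Q$-algebra $B$. A left ideal of $\tilde A$ with dense image in $\tilde B$ must contain an invertible element, so it is all of $\tilde A$. We apply this familiar observation to one coordinate at a time.

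**Theorem 1.3.** *Let $A$ be SI in a $Q$-algebra $B$. If $L$ is a left $\tilde A$-submodule of $\tilde A^n$ and $\varphi(L)$ is dense in $\tilde B^n$, then $L=\tilde A^n$.*

**Proof.** We use induction on $n$, the case $n=0$ being trivial. Identify $\tilde A^{n-1}$ and $\tilde B^{n-1}$ with the rows whose last entry is $0$.

The rows in $\tilde B^n$ with invertible last entry form a nonempty open set, so there is $v\in L$ with $\varphi(v_n)$ invertible. By spectral invariance $v_n$ is invertible. Replacing $v$ by $v_n^{-1}v$, we may assume $v_n=1$.

The map $p(y)=y-y_n\varphi(v)$ is a projection of $\tilde B^n$ onto $\tilde B^{n-1}$, and it is continuous since $v$ is fixed. So $p(\varphi(L))$ is dense in $\tilde B^{n-1}$. For $x\in L$ we have
$$p(\varphi(x))=\varphi(x-x_nv),\qquad x-x_nv\in L\cap\tilde A^{n-1}.$$
Thus the submodule $L\cap\tilde A^{n-1}$ has dense image in $\tilde B^{n-1}$, and by induction it equals $\tilde A^{n-1}$. Therefore $L\supseteq\tilde A^{n-1}+\tilde Av=\tilde A^n$. **Q.E.D.**

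## §2 Spectral Invariance of Matrix Algebras

**Theorem 2.1** (Schweitzer). *Suppose that $B$ is a $Q$-algebra, that the homomorphism $\varphi\colon A\to B$ has dense image, and that $n\ge1$. Then $M_n(A)$ is SI in $M_n(B)$ if and only if $A$ is SI in $B$.*

**Proof.** Assume $A$ is SI in $B$, and let $a\in M_n(\tilde A)$ have invertible image in $M_n(\tilde B)$. Right multiplication by $\varphi(a)$ maps $\tilde B^n$ continuously onto itself. So the row module $L=\tilde A^na$ has dense image $\varphi(\tilde A^n)\varphi(a)$. By Theorem 1.3, $L$ contains the rows of $I$, which says that $ca=I$ for some $c\in M_n(\tilde A)$. Since $\varphi(c)=\varphi(a)^{-1}$ is invertible, the same argument gives $d$ with $dc=I$. Then $d=dca=a$, so $c=a^{-1}$.

If a unit was adjoined, we must also check that $a\in M_n(A)+kI$ implies $c\in M_n(A)+kI$. Compute modulo the ideal $A$, and write $a\equiv\lambda I$ with $\lambda\in k1$. Then $c\lambda\equiv\lambda c\equiv I$, so $c\equiv c_{11}\lambda c\equiv c_{11}I$. This suffices, because $c_{11}\in A+k1$.

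Conversely, assume $M_n(A)$ is SI in $M_n(B)$, and let $x\in\tilde A$ have invertible image. The image of $xI\in M_n(A)+kI$ has the inverse $\varphi(x)^{-1}I\in M_n(B)+kI$. So $xI$ is invertible over $\tilde A$, and the $(1,1)$ entry of its inverse is an inverse of $x$. **Q.E.D.**

**Corollary 2.2.** *Let $A$ be a dense Fréchet subalgebra of a Banach algebra $B$, and let $n\geq 1$. Then $M_n(A)$ is local in $M_n(B)$ if and only if $A$ is local in $B$.*

**Proof.** The algebra $M_n(A)$ is a Fréchet subalgebra of the Banach algebra $M_n(B)$. Apply Lemma 1.2 to both sides of the equivalence in Theorem 2.1. **Q.E.D.**

**Remark 2.3.** The only earlier proof of Theorem 2.1 in this generality that we know of is Schweitzer's. Using maximal left ideals and Zorn's lemma, he shows that $A$ is SI exactly when every simple $A$-module embeds in a $B$-module [5, Theorem 1.4]. He then classifies the simple $M_n(A)$-modules [5, Lemma 2.2] and applies his criterion once in each direction. Theorem 1.3 replaces both the criterion and the classification.

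The closest earlier argument is that of Swan [6, Lemmas 1.1 and 2.1], Gramsch, and Bost [2, Proposition A.2.2], which is described in [5, Remark 2.4]. It assumes that inversion is continuous and that multiplication is jointly continuous. One first finds a neighborhood of $I$ on which all the successive pivots of Gaussian elimination are invertible. One then inverts the matrices over $A$ in that neighborhood, and finally uses density to move a given matrix into it. For Banach algebras, Barnes obtains the result from facts about the spectral radius, and also uses elimination under additional hypotheses on the entries [1, Propositions 3 and 4].

Our row operation $x\mapsto x-x_nv$ is the usual elimination step, and the use of density to find an invertible pivot also comes from Swan's argument. What differs is the induction hypothesis. Density of a submodule survives the row operation, so each pivot can be chosen after the previous one has been fixed. The later pivots never have to be computed, or controlled as functions of the matrix, and the two extra continuity assumptions disappear. When $A=B$ is a Banach algebra, the statement of Theorem 1.3 is a familiar topological form of Nakayama's lemma, of the kind used by Grauert and Remmert [3].

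## §3 An Example

We show that the neighborhood of $I$ in Remark 2.3 need not exist under the hypotheses of Theorem 2.1, even when $A=B$. The idea of using a locally convex topology on the field of rational functions goes back to Williamson [8].

**Example 3.1.** Let $B=\mathbf C(t)$, and let $\langle f,g\rangle$ be the residue of $fg$ at $0$. This pairing is nondegenerate, since $\langle f,1/(tf)\rangle=1$ for $f\ne0$. The seminorms $f\mapsto|\langle f,g\rangle|$, for $g\in B$, therefore define a Hausdorff topology on $B$. Multiplication is separately continuous because $\langle bf,g\rangle=\langle f,bg\rangle$. The invertible group $B\setminus\{0\}$ is open, so $B$ is a $Q$-algebra.

Inversion is not continuous (compare [5, Question 2.5]). Indeed $t-\lambda\to t$ as $\lambda\to0$, but $\langle(t-\lambda)^{-1},1\rangle=0$ for $\lambda\neq0$, while $\langle t^{-1},1\rangle=1$.

We claim that every neighborhood of $I$ in $M_2(B)$ contains a singular matrix. Such a neighborhood contains $I+M_2(F^\perp)$ for some finite-dimensional subspace $F\subseteq B$. Functions with distinct orders at $0$ are linearly independent, so only finitely many orders occur in $F\setminus\{0\}$. Hence for large $N$ the element $b=t^N$ satisfies $b\in F^\perp$ and $F\cap bF=0$. By nondegeneracy, every linear functional on the finite-dimensional space $F\oplus bF$ has the form $\langle c,\cdot\rangle$. We may thus choose $c\in B$ with
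$$\langle c,g\rangle=0,\qquad\langle c,bg\rangle=\langle1,g\rangle\qquad(g\in F).$$
Then $b$, $c$ and $bc-1$ all lie in $F^\perp$, so the singular matrix
$$\begin{pmatrix}1&b\\ c&bc\end{pmatrix}$$
lies in the given neighborhood.

In particular, $M_2(B)$ is not a $Q$-algebra. With the definitions of [5], this answers in the negative the question raised there after Theorem 2.1. The example does not address the version of that question in which multiplication is jointly continuous.
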